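\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)} }
\newcommand{\case}[1]{\par\smallskip\noindent{\em #1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Classification of $F$-rational rings of modular invariants}
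\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all finite linear groups without pseudo-reflections, over an
algebraically closed field of characteristic $p>0$, whose ring of invariants
is $F$-rational. They are the groups which contain, with index prime to $p$,
a product of copies of the affine group of $\FF_p$ acting in an explicitly
given way. It follows that $F$-rationality and $F$-regularity agree for these
rings when $p\leq 3$. For each $p\geq 5$ we find the least dimension in which
they differ.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and
$G$ is a finite subgroup of $\GL(V)$, where $V=k^d$. We put $B=\Sym V$ and
$A=B^G$.

Suppose that $G$ contains no pseudo-reflection. By Broer \cite{Broer} and
Yasuda \cite{Yasuda}, $A$ is strongly $F$-regular exactly when
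$p\nmid\abs G$. Hashimoto \cite[Question~1]{Talk} asked for which $G$ the ring
$A$ is $F$-rational. For subgroups of alternating groups, $F$-rationality gives
nothing beyond $F$-regularity; see Glassbrenner \cite{Glassbrenner}, Singh
\cite{Singh} and Maithani \cite{Maithani}.

In \cite{Hashimoto}, Hashimoto showed for $p\mid\abs G$ that Sannai's dual
$F$-signature \cite{Sannai} of $\omega_{\hat A}$ is positive if and only if no
non-projective indecomposable summand of $B$ contains $\det_V^{-1}$. Thus $A$
is $F$-rational if and only if this holds and $A$ is Cohen--Macaulay. He
verified both conditions for the affine group
\[
\Gamma=\{x\mapsto\alpha x+\beta\mid \alpha\in\FF_p^\times,\ \beta\in\FF_p\}
\]
permuting $p\geq5$ variables. The dual $F$-signature has since been developed
by Smirnov and Tucker \cite{ST,ST2}. Chen \cite{Chen} has proved that for a
$p$-group, with pseudo-reflections allowed, $A$ is strongly $F$-regular only if
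it is a polynomial ring.

Hashimoto's criterion involves all of the infinite dimensional module $B$, and
it leaves the Cohen--Macaulay property to be decided. In this paper we answer
his question by a list. The permutation module of $\Gamma$ on $\FF_p$ is
uniserial; let $W_a$ be its quotient of dimension $a$. We prove that {\em $A$ is
$F$-rational if and only if $G$ has a subgroup $H\cong\Gamma^n$, $n\geq0$, of
index prime to $p$ such that
\[
V/V^H\cong W_{a_1}\oplus\cdots\oplus W_{a_n},\qquad
4\leq a_i\leq p-1,\quad (p-a_i)(p-a_i-1)<p-1,
\]
where the $i$th factor of $H$ acts on the $i$th summand only}
(Theorem~\ref{main.thm}). So every example is built from quotients of
Hashimoto's representation. In particular, his restriction $p\geq5$ is
necessary.

The proof works under the following weaker hypothesis.
\begin{enumerate}
\item[(R)] The subgroup of $G$ generated by its pseudo-reflections has order
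prime to $p$.
\end{enumerate}
We do not treat groups which violate (R); the problem for them contains that of
recognizing polynomial rings of invariants. Nor do we classify the
non-Cohen--Macaulay $A$ with positive dual $F$-signature.

Besides Hashimoto's theorem, we use three known methods. These are the spectral
sequence of Ellingsrud and Skjelbred \cite{ES}, applied much as in Kemper's work
on depth \cite{Kemper}; passage to point stabilizers \cite{Loci}; and the
comparison of symmetric and exterior powers for a group of order $p$, which goes
back to Almkvist and Fossum \cite{AF}.

In section~\ref{min.sec} we study the smallest point stabilizers of order
divisible by $p$. Section~\ref{weight.sec} gives two obstructions to the
$F$-rationality of their invariants, and section~\ref{local.sec} uses them to
classify these stabilizers. The main theorem is proved in
section~\ref{main.sec}. Corollaries and examples are in section~\ref{ex.sec}.

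\section{Minimal groups}\label{min.sec}

\para
For an element or a subset $X$ of $G$, let $[V,X]=\sum_{g\in X}(g-1)V$. For a
subspace $U\subset V$, let $G(U)=\{g\in G\mid [V,g]\subset U\}$. This is the
pointwise stabilizer of $U^\perp\subset V^*=\Spec B$.

We use the following facts on algebras essentially of finite type over $k$
\cite{HH,Velez}. An $F$-rational ring is Cohen--Macaulay. The $F$-rational locus
is open, and $F$-rationality of a local ring depends only on its completion.
A local ring is $F$-rational if its quotient by a nonzerodivisor is. A positively
graded ring is $F$-rational if it is so at the irrelevant ideal.

\begin{lemma}\label{basic.lem}
\begin{enumerate}
\item[\bf 1] For a prime $\fp$ of $A$ of height $c$, the ring $A_\fp$ is
$F$-rational if and only if it is Cohen--Macaulay and
$H^c_\fp(A_\fp)\to H^c_\fp(B_\fp)$ is injective.
\item[\bf 2] If $H\subset G$ has index prime to $p$ and $B^H$ is $F$-rational,
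then so is $A$.
\item[\bf 3] If $A$ is $F$-rational, then so is $B^{G(U)}$ for every $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. As $B_\fp$ is regular and finite over $A_\fp$, the tight closure of an
ideal $\mathfrak q$ of $A_\fp$ satisfies
$\mathfrak q^*=\mathfrak qB_\fp\cap A_\fp$ whenever the right side is
$\mathfrak q$, and always contains the right side. For Cohen--Macaulay $A_\fp$,
the injectivity says that all parameter ideals are contracted from $B_\fp$.

{\bf 2} follows from {\bf 1}, since $A$ is a direct summand of $B^H$.

{\bf 3}. $G(U)$ is the stabilizer of a general point $v\in U^\perp$. So
$\Spec B^{G(U)}\to\Spec A$ is \'etale at the image of $v$. Translation by $v$
commutes with $G(U)$, and carries the origin to $v$.
\end{proof}

\begin{theorem}[{\cite[(4.4)]{Hashimoto}, \cite[(3.16)]{Sannai}}]\label{H.thm}
Assume that $G$ has no pseudo-reflection, that $p\mid\abs G$, and that $A$ is
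$F$-rational. Then every finite dimensional indecomposable $G$-summand of $B$
which contains $\det_V^{-1}$ is projective.
\end{theorem}

Consequently, if $P$ is a Sylow $p$-subgroup and $h\in B$ spans a copy of
$\det_V^{-1}$, then $h\in\Tr_P(B)$, where $\Tr_P=\sum_{g\in P}g$.

\para
We call $G$ {\em minimal} if $p\mid\abs G$ and $[V,g]=[V,G]$ for every $g\in G$
of order $p$. We then put $c=\dim[V,G]$. Note that (R) implies $c\geq2$.

\begin{lemma}\label{crit.lem}
Let $G$ be minimal with $c\geq2$. Then $A$ is $F$-rational if and only if
$H^j(G,B)=0$ for $0<j<c$.
\end{lemma}

\begin{proof}
Let $U=[V,G]$ and $\fp=UB\cap A$. Points outside $U^\perp$ have stabilizers of
order prime to $p$. Hence the non-$F$-rational locus of $A$, and the support of
$H^j(G,B)$ for $j>0$, are closed subsets of $V(\fp)$. They are stable under
translation by $U^\perp$, so each is empty or equal to $V(\fp)$. Thus both
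conditions can be tested at $\fp$.

Since $H^i_\fp(B)=0$ for $i\ne c$, there is a spectral sequence
\[
E_2^{i,j}=H^i_\fp(H^j(G,B))\Rightarrow H^{i+j-c}(G,H^c_\fp(B)),
\]
and $E_2^{i,j}=0$ if $i,j>0$. It gives $H^i_\fp(A)=0$ for $i\leq1$, isomorphisms
$H^j(G,B)\cong H^{j+1}_\fp(A)$ for $0<j<c-1$, and an exact sequence
\[
0\to H^{c-1}(G,B)\to H^c_\fp(A)\to H^c_\fp(B).
\]
Now localize and apply Lemma~\ref{basic.lem}, {\bf 1}.
\end{proof}

\para\label{unip.par}
If $g$ is unipotent, then an element which commutes with $g$ and acts trivially
on $V/[V,g]$ is unipotent. Indeed, it acts trivially on each
$(g-1)^iV/(g-1)^{i+1}V$.

\begin{lemma}\label{structure.lem}
Let $G$ be minimal and satisfy {\rm (R)}. Let $P$ be a Sylow $p$-subgroup, and
$N=N_G(P)$.
\begin{enumerate}
\item[\bf 1] $N=P\rtimes L$, where $P$ is a vector space over a finite field
$\FF$, and $L\subset\FF^\times$ acts by scalars and generates $\FF$ as a field.
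\item[\bf 2] $N$ is minimal and has no pseudo-reflection.
\item[\bf 3] $A$ is $F$-rational if and only if $B^N$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=[V,G]$. If $g$ had order $p^2$, then $[V,g^p]=(g-1)^pV$ would be smaller
than $U$. So $[V,g]=U$ for all $1\ne g\in P$. Put $V_0=V/U$ and
$V_1=U/[U,P]\neq0$. The map $g\mapsto g-1$ is a homomorphism
$P\to\Hom(V_0,V_1)$, and it sends every $g\ne1$ to a surjection. Hence $P$ is
elementary abelian.

By (\ref{unip.par}), $C_G(g)=P$ for $1\neq g\in P$. So distinct Sylow
$p$-subgroups meet trivially, and $H^j(G,B)\cong H^j(N,B)$ for $j>0$. With
Lemma~\ref{crit.lem}, this gives {\bf 3}. The pseudo-reflections of $N$ generate
a normal subgroup of order prime to $p$. It centralizes $P$, so it is trivial,
and {\bf 2} follows.

Let $L$ be a complement to $P$ in $N$. It acts faithfully on $P$, and its action
on $P\subset\Hom(V_0,V_1)$ is composition with its action on $V_1$. Let $\FF$ be
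the finite subring of $\End V_1$ generated by $L$. If $0\ne\phi\in\FF$ and
$1\ne g\in P$, then $\phi\circ(g-1)$ is a nonzero element of the image of $P$,
and so is surjective. Thus $\phi$ is invertible. By Wedderburn's theorem, $\FF$
is a field.
\end{proof}

\section{Weights and orders}\label{weight.sec}

\para
In this section $N=P\rtimes L$ is as in Lemma~\ref{structure.lem}. We assume
that the $N$-module $V$ has no nonzero trivial direct summand.

Let $m=\abs L$, and fix an embedding $\theta:\FF\to k$. An {\em eigenvector} is
a nonzero vector on which $L$ acts by some $\theta^w$, and $w\in\ZZ/m$ is its
{\em weight}. Congruences are modulo $m$ unless otherwise stated. Let
$\Pi\subset(\ZZ/m)^\times$ be the subgroup generated by $p$. We are free to
replace $\theta$ by $\theta^\pi$ for $\pi\in\Pi$. Let $D$ be the weight of
$\det_V$.

Let $I$ be the augmentation ideal of $kP$. The weights of $I/I^2$ are the
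elements of $\Pi$, all with the same multiplicity. Choose eigenvectors
$z_1,\ldots,z_f\in I$ lifting a basis of $I/I^2$, of weights
$\pi_1,\ldots,\pi_f$. Then $kP=k[z_1,\ldots,z_f]/(z_1^p,\ldots,z_f^p)$, and
$\Tr_P$ is a scalar multiple of $\prod z_i^{p-1}$.

\para\label{complex.par}
Tensor the periodic resolutions of $k$ over the rings $k[z_i]/(z_i^p)$. We see
that, for an $N$-module $M$, $H^*(P,M)$ is the cohomology of
\[
M\otimes\ext(\xi_1,\ldots,\xi_f)\otimes k[\eta_1,\ldots,\eta_f]
\]
with differential $\delta=\delta_0+\delta_1$, where
\[
\delta_0=\sum z_i\xi_i,\qquad
\delta_1=\sum z_i^{p-1}\eta_i\,\partial/\partial\xi_i.
\]
Here $\xi_i$ has degree $1$ and weight $-\pi_i$, and $\eta_i$ has degree $2$ and
weight $-p\pi_i$. The part of weight zero computes $H^*(N,M)$. Each element of
$-\Pi$ is the weight of some $\xi_i$ and of some $\eta_j$. For $M=k$ the
differential vanishes.

\para\label{layer.par}
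For $1\ne g\in P$ we have $(g-1)V=IV$, and hence $(g-1)^iV=I^iV$. Put
$V_i=I^iV/I^{i+1}V$ and $r_i=\dim V_i$. Let $e$ be the largest index with
$r_e\neq0$. Then
\[
r_0\geq r_1\geq\cdots\geq r_e,\qquad 1\leq e\leq p-1,\qquad c=r_1+\cdots+r_e.
\]
The group $N$ acts trivially on $V_0$. As $V$ has no trivial summand,
$V^P\subset IV$. We say that a vector of $I^iV\setminus I^{i+1}V$ lies in
{\em layer} $i$. Fix $1\ne g\in P$, and write $g-1=\sum_{\pi\in\Pi}\zeta_\pi$ in
$I/I^2$, with $\zeta_\pi$ in the weight space of $\pi$. For $i\geq1$, put
$V_i^\pi=\zeta_\pi^iV_0$. This space has weight $i\pi$.

\begin{lemma}\label{twist.lem}
For $i\geq1$ we have $V_i=\sum_\pi V_i^\pi$. An element of $I/I^2$ of weight
$\pi'\ne\pi$ kills $V_i^\pi$.
\end{lemma}

\begin{proof}
Since $(g-1)V_0=V_1$, the $V_1^\pi$ are the weight spaces of $V_1$. Let
$v\in V_1^\pi$, and write $v=(g-1)y$ with $y\in V_0$. Then $\zeta_\pi y=v$, and
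$\zeta_{\pi'}y=0$ for $\pi'\ne\pi$. Hence $\zeta_{\pi'}V_1^\pi=0$. If $z$ has
weight $\pi'$, then
$zV_i^\pi=\zeta_\pi^izV_0\subset\zeta_\pi^iV_1^{\pi'}=0$. The first assertion
follows from $V_i=(g-1)^{i-1}V_1$.
\end{proof}

The first obstruction comes from Lemma~\ref{crit.lem}.

\begin{lemma}\label{short.lem}
Assume that $B^N$ is $F$-rational. Let $\epsilon\in\{0,1\}$ and
$2s+\epsilon>0$. If some weight of $H^\epsilon(P,V)$ is a sum of $s$ elements of
$\Pi$, then $c\leq2s+\epsilon$.
\end{lemma}

\begin{proof}
Suppose that $j=2s+\epsilon<c$. Let $\alpha$ be a cocycle representing a nonzero
class of the given weight. There is a monomial $\eta$ of degree $2s$ in the
$\eta_i$ such that $\alpha\eta$ has weight zero. As $H^j(N,V)=0$, we have
$\alpha\eta=\delta\beta$ with $\beta$ of weight zero.

We claim that $\delta_1\beta=0$. This is clear for $j=1$. Let $j>1$. Since
$I^pV=0$, the cochain $\delta_1\beta$ depends only on the reduction of $\beta$
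modulo $IV$. That reduction lies in $V_0\otimes H^{j-1}(N,k)=0$, which proves
the claim.

So $\alpha\eta=\delta_0\beta$. Comparing the coefficients of $\eta$ shows that
$\alpha$ is a coboundary, a contradiction.
\end{proof}

\para\label{function.par}
Let $\mathcal F$ be the module of $k$-valued functions on $P$, with $P$ acting by
translation. We embed $V$ in its injective hull $\mathcal F\otimes V^P$.
Elements of $\Hom(P,k)\subset\mathcal F$ are called {\em linear forms}; their
weights lie in $-\Pi$. Since $I^{e+1}V=0$ and $e<p$, the functions occurring in
$V$ are polynomials of degree at most $e$ in the linear forms. A space of such
polynomials is $P$-stable if and only if it is stable under partial derivatives.
When an eigenvector $x\in V^P$ has been fixed, we write $[F]$ for $F\otimes x$.

\begin{lemma}\label{fill.lem}
Assume that $B^N$ is $F$-rational.
\begin{enumerate}
\item[\bf 1] Let $y\in\mathcal F\otimes V^P$ be an eigenvector with $y\notin V$
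and $Iy\subset V$. If its weight is a sum of $s\geq0$ elements of $\Pi$, then
$c\leq2s+1$.
\item[\bf 2] Let $x\in V^P$ have weight $n\pi$, where $1\leq n\leq e$ and
$\pi\in\Pi$. Let $\Lambda$ be a space of linear forms of weight $-\pi$. Suppose
that $c>2n-1$, or that $c>2n-3$ and $[\Lambda]\subset V$. Then $[F]\in V$ for
every polynomial $F$ in $\Lambda$ of degree at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1} follows from Lemma~\ref{short.lem}, as
$((\mathcal F\otimes V^P)/V)^P\cong H^1(P,V)$. For {\bf 2}, apply {\bf 1} to a
missing monomial $F$ of least degree $i$. Then $[F]$ has weight $(n-i)\pi$.
\end{proof}

\para\label{order.par}
Let $\bar V$ be a quotient of $V$. The filtration $I^i\bar V$ induces a
multiplicative filtration of $\Sym\bar V$. We write $\ord$ for its order
function. The associated graded ring is a polynomial ring, and $I/I^2$ acts on
it by derivations of degree one.

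Let $m'\mid m$. We call $\bar V$ {\em $m'$-regular} if the weights of
$I^i\bar V/I^{i+1}\bar V$ are congruent to $i$ modulo $m'$ for all $i$. The order
of an eigenvector of $\Sym\bar V$ is then congruent to its weight modulo $m'$.
Hence {\em $z_i$ raises orders by at least $\langle\pi_i\rangle$}, the least
positive integer congruent to $\pi_i$ modulo $m'$.

\para\label{block.par}
Let $x$ have weight $n$, where $1\le n\le p-1$, and let $u\neq0$ be a linear form
of weight $-1$. We call the span $J$ of $x_i=[u^i]$, $0\leq i\leq n$, a
{\em block} of length $n$. Give $x_i$ the order $n-i$. This grades $\Sym J$, and
$P$ acts through $u:P\to\mathbb G_a$, as on the coefficients of a binary form.
For $p$ odd, we have the following classical invariants besides $x_0=x$:
\begin{align*}
h_i&=\tfrac12\sum_{j=0}^{2i}(-1)^j\tbinom{2i}{j}x_jx_{2i-j}
  &&\text{of order }2n-2i &&(2\leq2i\leq n),\\
&x_0^2x_3-3x_0x_1x_2+2x_1^3 &&\text{of order }3n-3 &&(n\geq3),\\
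&\det(x_{i+j})_{0\leq i,j\leq2} &&\text{of order }3n-6 &&(n\geq4).
\end{align*}
None of them is divisible by $x$. In particular, $h_1=x_0x_2-x_1^2$.

\begin{lemma}\label{covariant.lem}
If $n\geq4$, then every integer $w\geq(p^2-1)/2$ is the order of a homogeneous
element of $(\Sym J)^P$ which is not divisible by $x$.
\end{lemma}

\begin{proof}
Let $n$ be even. Products of the $h_i$ give all even $w\geq n$. With the
invariant of order $3n-3$ we get all $w\geq4n-4$, and
$4n-4\leq4p-8\leq(p^2-1)/2$.

Let $n\geq5$ be odd. Products of the $h_i$ give all even $w\geq2n+2$. With the
determinant we get all $w\geq5n-5$, and $5n-5\leq5p-15\leq(p^2-1)/2$.
\end{proof}

The second obstruction comes from Theorem~\ref{H.thm}.

\begin{lemma}\label{trace.lem}
Assume that $B^N$ is $F$-rational. Let $h\in B^P$ be an eigenvector of weight
$-D$, whose image $\bar h\in\Sym\bar V$ is nonzero.
\begin{enumerate}
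\item[\bf 1] Let $\bar V$ be $m'$-regular. Put $\mu=\lcm(m',p-1)$, and let
$\nu\geq1$ be the number of $i$ with $\pi_i\equiv1$ modulo $m'$. Then
$\ord\bar h\geq\nu\mu$.
\item[\bf 2] If $\bar V$ is $m$-regular and $\pi-1$ is a unit modulo $m$ for some
$\pi\in\Pi$, then $\ord\bar h\geq(p-1)m$.
\item[\bf 3] If $\bar V$ is a quotient of a block, then
$\ord\bar h\geq\abs P-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{H.thm}, $\bar h$ lies in the image of $\Tr_P$. Let $\Pi'$ be the
image of $\Pi$ in $\ZZ/m'$, and $\Sigma=\sum_{\pi\in\Pi'}\langle\pi\rangle$. By
(\ref{order.par}), $\Tr_P$ raises orders by at least $\nu(p-1)\Sigma$. Also
$(\pi-1)\Sigma\equiv0$ modulo $m'$ for every $\pi\in\Pi$. Taking $\pi=p$ gives
{\bf 1}, and taking the given $\pi$ gives {\bf 2}.

In {\bf 3}, each $g\in P$ acts as $\sum_iu(g)^i\partial_i$, where $\partial_i$
raises orders by $i$. It suffices to show that $\sum_gu(g)^i=0$ for
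$i<\abs P-1$. The polynomial $\Phi(X)=\prod_g(X-u(g))$ is additive, so $\Phi'$
is constant. Now expand $\Phi'/\Phi=\sum_g(X-u(g))^{-1}$ in powers of $X^{-1}$.
\end{proof}

\section{Minimal groups with $F$-rational invariants}\label{local.sec}

\para
We call an integer $a$ {\em admissible} if $4\leq a\leq p$ and
$(p-a)(p-a-1)<p-1$.

Let $P\subset N\subset\Gamma$, where $P$ is the group of translations. The
$N$-module $W_p$ is the projective cover of $k$, and its weights are
$0,1,\ldots,p-1$, starting from the top. So $W_{e+1}$ is the block of length
$e$. For $e\geq3$, the group $N\subset\GL(W_{e+1})$ is minimal, with $c=e$, and
has no pseudo-reflection.

\begin{lemma}\label{cyclic.lem}
Let $P\subset N\subset\Gamma$ and $V=W_{e+1}$, where $3\leq e\leq p-1$. Then
$B^N$ is $F$-rational if and only if $N=\Gamma$ and $e+1$ is admissible.
\end{lemma}

\begin{proof}
Put $b=p-1-e$ and $z=z_1$. By (\ref{complex.par}), $H^j(N,\theta^w)\ne0$ if and
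only if $w\equiv\lceil j/2\rceil$. Also:
\begin{enumerate}
\item[($*$)] if an $N$-module $M$ has an eigenvector $y\notin zM$ of weight
$l\geq1$ with $z^{p-1}y=0$, then $H^{2l-1}(N,M)\neq0$.
\end{enumerate}

The kernel $K$ of $W_p\to V$ is uniserial, with weights $1-b,\ldots,0$ from the
top. Let $S=\Sym W_p$. The Koszul complex $\ext^\bullet K\otimes S$ resolves
$B$. The monomial basis shows that $S$ is a sum of projective and trivial
modules, and that $S_n$ is projective for $0<n<p$. Hence, for $j>0$, we have
$H^j(N,B)=0$ if $H^{j+n}(N,\ext^nK)=0$ for $0\leq n\leq b$. Moreover
\[
H^j(N,B_n)\cong H^{j+n}(N,\ext^nK)\qquad(0\leq n\leq b).
\]

Put $w_n=nb-n(n+1)/2$. The module $\ext^nK$ has a filtration with trivial
$P$-action on the quotients, whose weights are
$-w_n,\ldots,-w_n+n(b-n)\leq0$, starting from the top. Set
\[
d_n=2(m-w_n)-1-n=2m-1-n(2b-n).
\]
Then $d_0>0$ and $d_{n-1}-d_n=2(b-n)+1$. We have $H^{j+n}(N,\ext^nK)=0$ for
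$0<j<d_n$. If $d_n>0$, then $n(b-n)\leq m-1\leq p-2$. In that case $z^{p-1}$
kills $\ext^nK$, and ($*$) gives $H^{d_n}(N,B)\ne0$.

Now $d_b\geq e$ means $2m\geq p+b(b-1)$. This holds exactly when $m=p-1$ and
$b(b-1)<p-1$, and then $B^N$ is $F$-rational by Lemma~\ref{crit.lem}. Suppose
from now on that $d_b<e$. We show that $B^N$ is not $F$-rational.

Let $b(b-1)<p-1$. Then $e\geq2b$. (For $b\geq4$ use $e>b(b-2)$. For $b\leq3$ use
that $e\geq3$ and that $p=e+b+1$ is prime.) So consecutive $d_n$ differ by less
than $e$, and $0<d_n<e$ for some $n$. Lemma~\ref{crit.lem} applies.

Let $b(b-1)\geq p-1$. Then $b\geq3$ and $p\geq7$. By Lemma~\ref{basic.lem},
{\bf 2}, we may assume that $m=p-1$. There are three possibilities.

If $2b\leq e+4$, then $d_2=2e-2b+3>0$, and $d_{n-1}-d_n\leq2b-5<e$ for $n\geq3$.
Again $0<d_n<e$ for some $n$.

If $2b\geq e+5$ and $e\geq4$, put $l=\max\{2,2e-p+3\}$. This is even, and
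$2l-1<e$. We have $\dim\gr_lB_2>\dim\gr_{l-1}B_2$. So there is an eigenvector
$y\in B_2$ of order $l$ whose initial form is not in $z\gr_{l-1}B_2$. Every
eigenvector of weight $l-1$ has order at least $l-1$, so $y\notin zB_2$. Also
$z^{p-1}y=0$, since $l+p-1>2e$. By ($*$), $H^{2l-1}(N,B)\neq0$.

If $e=3$, then $D=6$, and some monomial in $x$ and $h_1$ has order $p-7$.
By Lemma~\ref{trace.lem}, {\bf 3}, $B^N$ is not $F$-rational.
\end{proof}

\begin{theorem}\label{local.thm}
Let $G$ be minimal and satisfy {\rm (R)}, and let $N$ be the normalizer of a
Sylow $p$-subgroup. Then $A$ is $F$-rational if and only if $N\cong\Gamma$ and
the $N$-module $V$ is the direct sum of a trivial module and $W_a$ for an
admissible $a$.
\end{theorem}

\begin{proof}
By Lemma~\ref{structure.lem} we may replace $G$ by $N$, and we may discard
trivial summands of $V$. The `if' part is Lemma~\ref{cyclic.lem}.

Assume that $B^N$ is $F$-rational. Choose $\theta$ so that $V_e^1\ne0$, and let
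$x\in V_e^1=\zeta_1^eV_0\subset V^P$ be nonzero. It has weight $e$. By
Lemmas~\ref{twist.lem} and \ref{short.lem}, if $V^P$ has an eigenvector in layer
$i$, then $c\leq2i$. In particular,
\begin{equation}\label{bound.eq}
c\leq2e,\quad\text{and $c\leq2s$ if $e$ is congruent to a sum of $s\geq1$
elements of $\Pi$.}
\end{equation}
An element of $V^P$ in layer $i<e$ would force $r_i\geq2$, and so
$c\geq e+i>2i$. Hence $V^P=I^eV$.

\case{Case 1: $e=1$.}
Let $\bar V$ be the quotient of $V$ by an $L$-stable complement to $kx$ in $IV$.
It is $m$-regular. Take $n\equiv-D$ with $0\leq n<m$. Then $h=x^n$ contradicts
Lemma~\ref{trace.lem}, {\bf 1}.

From now on $e\geq2$, and so $p$ is odd.

\case{Case 2: $r_0=1$.}
Here $V$ is uniserial and $m$-regular, $c=e$, and $D=\binom{e+1}2$. Let $u$ be
the linear form of weight $-1$ such that $[u]$ spans $V_{e-1}$.

Suppose first that $[u^e]\in V$, so that $V$ is a block. If $e=2$, then $m$ is
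odd, since an involution of $L$ would be a pseudo-reflection. Take
$2n\equiv-D$ with $0\leq n<m$. Then $2n<2m\leq\abs P-1$, and $x^n$ contradicts
Lemma~\ref{trace.lem}, {\bf 3}. If $e\geq3$ and $\abs P\geq p^2$, put
$w=\abs P-1-D\geq(p^2-1)/2$. There is a homogeneous invariant of order $w$. This
is Lemma~\ref{covariant.lem} for $e\geq4$, and for $e=3$ we take a monomial in
$x$ and $h_1$. It contradicts Lemma~\ref{trace.lem}, {\bf 3}, again. So
$e\geq3$ and $\abs P=p$, and Lemma~\ref{cyclic.lem} gives the conclusion of the
theorem.

It remains to show that all other possibilities are contradictory.

Suppose that $[u^e]\notin V$, and let $j\geq2$ be least with $[u^j]\notin V$.
Take an eigenvector $[F]$ in layer $e-j$. The partial derivatives of $F$ are
polynomials in $u$ of degree less than $j$. So we may take $F=u^j+u'$, where
$u'\ne0$ is a linear form and $[u']\notin V$. In particular $j\in\Pi$.

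If $j=2$, then $m$ is odd, and $-D\equiv ne$ for some $0\leq n<m$. Then $x^n$
contradicts Lemma~\ref{trace.lem}, {\bf 2}.

Let $j\geq3$, and write $e=\beta j+\alpha$ with $0\leq\alpha<j$. The weight of
$[u']$ is $(\beta-1)j+\alpha$, so $e\leq2(\alpha+\beta)-1$ by
Lemma~\ref{fill.lem}, {\bf 1}. This forces $e=2j-1$, and so $p\geq2j+1$. Note
that $p\not\equiv1$. Otherwise $\Pi=\{1\}$ and $m\mid j-1$, and
$H^{2m-1}(N,k)\neq0$ contradicts Lemma~\ref{crit.lem}.

For $j=3$, put $h=x^2$, of order $10=9+1$. For $j\geq4$, put
$h=[1][u^2]-[u]^2$, of order $4j-4=3j+(j-4)$. Multiply $h$ by a monomial of
degree $2j-2<c$ in $\eta_i$'s of weights $-1$ and $-9$, respectively $-1$ and
$-j$, to get a cocycle of weight zero. It must be a coboundary. Hence
$h\in\sum z_i^{p-1}B$, where $i$ runs over the indices used. So
$p-1\leq\ord h<2(p-1)$, and one of these $z_i$ has weight $1$ by
(\ref{order.par}).

For $j=3$ this means that $p\in\{7,11\}$ and $p\equiv9$. Then $m\mid2$ and
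$p\equiv1$, which was excluded. For $j\geq4$ it means that $p\leq4j-3$ and
$p\equiv j$. Then $0\equiv p-j=\beta'j+\alpha'$ with $\alpha',\beta'\geq1$ and
$\alpha'+\beta'\leq j$. Multiply two $\xi_i$'s of weights $-1$ and $-j$ by
$\alpha'+\beta'-2$ suitable $\eta_i$'s. We get a nonzero element of $H^*(N,k)$
of degree $2(\alpha'+\beta')-2<c$, a contradiction.

\case{Case 3: $r_e\geq2$.}
By (\ref{bound.eq}), $r_1=\cdots=r_e=2$ and $c=2e$. The space $V^P$ has a basis
$x,x'$ of weights $e,e\pi$, where $\pi\in\Pi$. Take linear forms $u,u'\neq0$ of
weights $-1,-\pi$. By Lemma~\ref{fill.lem}, {\bf 2}, $V$ contains the span $J$
of the $u^i\otimes x$ and the span $J'$ of the $u'^i\otimes x'$, for $i\leq e$.
Counting dimensions gives $IV=IJ\oplus IJ'$.

An element of $V$ therefore has partial derivatives in $J\oplus J'$, so it is
linear modulo $J\oplus J'$. As $V/(J\oplus J')$ has weight zero, it can be
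nonzero only if $e\in\Pi$. This contradicts (\ref{bound.eq}). So
$V=J\oplus J'$.

If $e=2$, then $D=3+3\pi$, which is even if $m$ is. So $2n\equiv-D$ for some
$0\leq2n<\abs P-1$. Then $x^n$ contradicts Lemma~\ref{trace.lem}, {\bf 3}, with
$\bar V=J$.

If $e\geq3$, then $N\subset\GL(J)$ is minimal and has no pseudo-reflection.
Since $\Sym J$ is a summand of $B$, the ring $(\Sym J)^N$ is $F$-rational by
Lemma~\ref{crit.lem}. By Case~2, $\abs P=p$. So
$J'\cong J\cong J^*\otimes\theta^e$. If $e<p-1$, then $\theta^e$ is a summand of
$J\otimes J'$. If $e=p-1$, then $\theta^e=B_0$. In both cases $\theta^e$ is a
summand of $B$, and $H^{2e-1}(N,B)\neq0$, a contradiction.

From now on $V^P=kx$.

\case{Case 4: $r_e=1$ and $r_{e-1}\geq2$.}
Here $2e-1\leq c\leq2e$. By Lemma~\ref{twist.lem}, a nonzero element of
$V_{e-1}^\pi$ is represented by $[u]$, where $u$ is a linear form of weight
$-\pi$. Comparing weights gives $e\pi\equiv e$.

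(a) Let $e=2$, and put $m'=m/\gcd(m,2)$. Then $V$ is $m'$-regular. Choose a
basis $[u_1],\ldots,[u_{r_1}]$ of $V_1$, consisting of eigenvectors, with $u_1$
of weight $-1$. Choose the $z_i$ so that $z_i[u_j]=\delta_{ij}x$. In
Lemma~\ref{trace.lem}, {\bf 1}, we have $\nu\geq r_1\geq2$. If $m$ is odd or
$r_1=2$, then $2n\equiv-D$ for some $0\leq n<m'$, and $x^n$ gives a
contradiction.

So $m$ is even, $r_1=3$ and $c=4$. By Lemma~\ref{fill.lem}, $[u_1^2]\in V$. Let
$h=[1][u_1^2]-[u_1]^2$, and take $\eta_l$ of weight $-\pi_2$. The cocycle
$h\xi_2\eta_l$ has degree $3$ and weight zero, so it is a coboundary. Compare
the coefficients of $\xi_i\eta_l$. We find $y\in B_2$ of weight $\pi_2$ with
\[
z_iy\equiv\delta_{i2}h\pmod{z_l^{p-1}B}\quad\text{for all $i$}.
\]
By (\ref{order.par}), $z_l^{p-1}$ raises orders by at least $3$, unless $p=3$ and
$m\mid4$. In that exceptional case some $\xi_i\xi_j\neq0$ has weight zero, which
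contradicts $H^2(N,k)=0$.

As $y$ has odd weight, $\ord y\geq1$. Let $\sum_{j\leq3}y_j[u_j]$, with
$y_j\in V_0$, be its class in $\gr_1B$. Then in $\gr_2B$ we have
\[
y_ix+\sum_j(z_iy_j)[u_j]=\delta_{i2}h\qquad(i=1,2,3).
\]
The equations for $i=1,3$ give $y_1=y_3=0$. Then $h$ lies in the ideal
$(x,[u_2])$ of $\gr B$, which is false.

Now let $e\geq3$. Take independent linear forms $u,u'$, of weights $-1,-\pi$,
with $[u],[u']\in I^{e-1}V$.

(b) Let $\pi=1$. By Lemma~\ref{fill.lem}, $V$ contains all polynomials in $u,u'$
of degree at most $e$. So $\binom{e+1}2\leq c\leq2e$. Hence $e=3$, and $IV$
consists of the polynomials in $u,u'$ of degree at most $2$. Thus $V$ is
$m$-regular and $D=10$. In Lemma~\ref{trace.lem}, {\bf 1}, we have $\nu\geq2$,
and $\mu\geq4$ is even. Take $w\equiv-10$ modulo $\mu$ with $\mu\leq w<2\mu$.
Some monomial in $x^2$ and $[1][u^2]-[u]^2$ has order $w$, a contradiction.

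(c) Let $\pi\neq1$. By Lemma~\ref{fill.lem}, $V$ contains the span $J$ of the
$[u^i]$ and the span $J'$ of the $[u'^i]$, for $i\leq e$. Counting dimensions
gives $I^2V\subset J+J'$. We claim that $V=J+J'$.

Otherwise take an eigenvector $[F]\in V\setminus(J+J')$ in the largest possible
layer $i\leq1$. The partial derivatives of $F$ lie in $k[u]+k[u']$. So modulo
this space, $F$ is $\kappa uu'$ plus a linear form, for some $\kappa\in k$. Thus
$e$ is congruent to a sum of $i+2$ elements of $\Pi$ if $\kappa\neq0$, and of
$i+1$ elements if $\kappa=0$. Since $c\geq5$, (\ref{bound.eq}) gives $i=1$,
$e=3$ and $\kappa\ne0$. But then $\partial/\partial u$ and
$\partial/\partial u'$, which have different weights, both send the eigenvector
$[F]\in V_1$ to a nonzero element of $V_2$. This contradicts
Lemma~\ref{twist.lem}, and proves the claim.

Suppose that $e\geq4$. Let $q=\abs\FF$, and write $\pi=p^s$ with $1<p^s<q$. Then
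$m$ divides both $q-1$ and $e(p^s-1)<q-1$. So $m\leq(q-1)/2$, and there is
$w\equiv-D$ with $(q-1)/2\leq w<q-1$. As $q\geq p^2$, Lemma~\ref{covariant.lem}
gives an invariant of order $w$ in $\Sym J$ which is not divisible by $x$. This
contradicts Lemma~\ref{trace.lem}, {\bf 3}, with $\bar V=V/J'\cong J/kx$.

Suppose that $e=3$. Then $m=3m'$ with $\pi\equiv1$ modulo $m'$, the module $V$ is
$m'$-regular, and $D=6+3\pi\equiv9$. If $3\mid m'$, then $[uu']\notin V$ has
weight $2-\pi\equiv\pi^{-1}$, contrary to Lemma~\ref{fill.lem}, {\bf 1}. So
$3\nmid m'$, and $\pi$ and $p$ are congruent to $-1$ modulo $3$. In
Lemma~\ref{trace.lem}, {\bf 1}, we have $\nu\geq2$, and $\mu\geq4$ is even and
prime to $3$. The invariants
\[
x\quad\text{and}\quad([1][u^2]-[u]^2)([1][u'^2]-[u']^2)
\]
have orders $3$ and $8$, and weights divisible by $3$. So a monomial in them of
order $w$ has weight $-D$ if $w\equiv-9$ modulo $\mu$. Take $w=3,15,11$ for
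$\mu=4,8,10$, respectively, and $w=2\mu-9$ for $\mu\geq14$. Such a monomial
exists and $w<2\mu$, a contradiction.

\case{Case 5: $r_{e-1}=1$ and $r_0\geq2$.}
Let $e'\leq e-2$ be the largest index with $r_{e'}\geq2$. Lift $\zeta_1$ to an
eigenvector $\zeta\in I$. Then $\zeta I^iV=I^{i+1}V$ for $i\geq e'$. So the
kernel of $\zeta$ on $I^{e'+1}V$ is $kx$, and $\zeta$ kills an eigenvector $v$ in
layer $e'$. It follows that $Iv\subset kx$. Thus we may take $v=[u']$, where $u'$
is a linear form, of weight $-\pi'$ say.

Now $e$ is congruent to a sum of $e'+1$ elements of $\Pi$. So
$e+e'\leq c\leq2e'+2$ by (\ref{bound.eq}). Hence $e'=e-2$, $c=2e-2$, and $r_i=2$
for $1\leq i\leq e'$. Let $[u]$ span $V_{e-1}$, with $u$ of weight $-1$. By
Lemma~\ref{fill.lem}, $V$ contains the block $J$ spanned by the $[u^i]$,
$i\leq e$.

If $e\geq3$, let $1$ and $\pi$ be the weights of $V_1$. Then $v$ has weight
$e'\pi$. If $e=2$, put $\pi=1$. In both cases $e\equiv(e-2)\pi+\pi'$.

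Suppose that $\pi=1$. Then $V$ is $m$-regular, $2\equiv\pi'\in\Pi$, and $m$ is
odd. By (\ref{bound.eq}), $2e-2\leq2\lceil e/2\rceil$, so $e\leq3$. Let $h=x$ if
$e=2$, and $h=h_1$ if $e=3$. Its weight $2e-2$ is a unit modulo $m$, and
$\ord h\leq2e-2\leq p-1$. Some $h^n$ with $0\leq n<m$ contradicts
Lemma~\ref{trace.lem}, {\bf 2}.

Suppose that $\pi\ne1$, so that $e\geq3$. Let $u''\neq0$ be a linear form of
weight $-\pi$. The weight of $[u'']$ is a sum of $e'$ elements of $\Pi$, so
$[u'']\in V$ by Lemma~\ref{fill.lem}, {\bf 1}. It does not lie in layer $0$, as
$e\notin\Pi$ by (\ref{bound.eq}). It does not lie in a layer $1\leq i<e'$, as
$g-1$ is injective on such a $V_i$. Hence $u''\in ku+ku'$, and $\pi=\pi'$.

So $(e-1)\pi\equiv e$, and $e-1$, $e$ and $\pi-1$ are units modulo $m$. By
Lemma~\ref{fill.lem}, $V$ contains the span $J'$ of the $[u'^i]$, $i\leq e-1$.
This is a block of length $e-1$ with respect to $\theta^\pi$. Counting dimensions
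gives $IV=IJ+IJ'$. One of $J$ and $J'$ has even length $n$. Let $h=h_{n/2}$ be
its invariant of order $n$, and let $\bar V$ be the quotient of $V$ by the other
one. With respect to $\theta$ or $\theta^\pi$, the module $\bar V$ is
$m$-regular, $h$ has weight $n$, and $\bar h\ne0$ has order $n\leq p-1$. Since
$n$ is a unit, some $h^i$ with $0\leq i<m$ contradicts Lemma~\ref{trace.lem},
{\bf 2}.
\end{proof}

\section{The main theorem}\label{main.sec}

\para\label{root.par}
Assume (R), and that $A$ is $F$-rational. Let $U$ be minimal among the subspaces
with $p\mid\abs{G(U)}$. Then $G(U)$ is a minimal group. Let $Q$ be one of its
Sylow $p$-subgroups, and $H=N_{G(U)}(Q)$. By Lemma~\ref{basic.lem} and
Theorem~\ref{local.thm}, $H\cong\Gamma$, and $V$ is the sum of a trivial
$H$-module and $W_a$, with $a$ admissible.

We call such an $H$ a {\em root subgroup} of $G$, and the elements $g\neq1$ of
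$Q$ {\em root elements}. A root element has just one nontrivial Jordan block,
and its size is $a\geq4$. We have $U=[V,g]=[V,H]$, so $g$ determines $H$. Also
\[
V/V^H\cong W_{\min\{a,p-1\}}\quad\text{and}\quad(g-1)^{p-1}V\subset V^H.
\]
The weights of $V/V^H$ are distinct, so its only endomorphisms are scalars. A
root subgroup of any $G(U')$ is a root subgroup of $G$.

\para
Root subgroups $H_1,\ldots,H_n$ are {\em orthogonal} if $[V,H_i]\subset V^{H_j}$
for $i\neq j$. Then $h_1\cdots h_n-1=\sum(h_i-1)$ for $h_i\in H_i$, and the $H_i$
generate their direct product $H$. The map
\[
V/V^H\to\bigoplus V/V^{H_i}
\]
is injective, and its image contains the radical of each summand. We call the
family {\em standard} if this map is bijective. We write $Q_i$ for the Sylow
$p$-subgroup of $H_i$.

\begin{lemma}\label{orth.lem}
Let $H_1,\ldots,H_n$ be orthogonal, and $g=g_1\cdots g_n\neq1$ with
$g_i\in Q_i$.
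\begin{enumerate}
\item[\bf 1] $(g-1)^2\ne0$. If two of the $g_i$ are nontrivial, then $g$ is not
a root element.
\item[\bf 2] If the family is standard, then $[V,g]=\sum_{g_i\ne1}[V,H_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. For $g_i\neq1$, the space $(g-1)[V,H_i]=(g_i-1)^2V$ is a $g$-stable
subspace of $[V,g]$ of dimension at least $2$. The intersection of two such
spaces is fixed by $g$. This is impossible if $[V,g]$ is uniserial under $g$.

{\bf 2} follows from $g-1=\sum(g_i-1)$.
\end{proof}

\begin{theorem}\label{main.thm}
Assume {\rm (R)}; for example, let $G$ have no pseudo-reflection. Then the
following are equivalent.
\begin{enumerate}
\item[\bf 1] $A$ is $F$-rational.
\item[\bf 2] $G$ has a subgroup $H=H_1\times\cdots\times H_n$, $n\geq0$, of index
prime to $p$, such that $H_i\cong\Gamma$ and
$V/V^H\cong W_{a_1}\oplus\cdots\oplus W_{a_n}$. Here $H_i$ acts on the $i$th
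summand only, $4\leq a_i\leq p-1$, and $(p-a_i)(p-a_i-1)<p-1$.
\end{enumerate}
If these conditions hold, then the $H_i$ can be taken to be a standard family of
root subgroups.
\end{theorem}

\begin{proof}
{\bf 2$\Rightarrow$1}. Let $\bar B=\Sym(V/V^H)=\bigotimes\Sym W_{a_i}$. By
Lemmas~\ref{cyclic.lem} and \ref{crit.lem}, each $(\Sym W_{a_i})^\Gamma$ is
$F$-rational, and $H^1(\Gamma,\Sym W_{a_i})=0$. By the K\"unneth formula and
Lemma~\ref{basic.lem}, {\bf 1}, the ring $\bar B^H$ is $F$-rational, and
$H^1(H,\bar B)=0$.

Let $v_1,\ldots,v_r$ be a basis of $V^H$. Each graded piece of
$B/(v_1,\ldots,v_i)$ has a finite filtration by graded pieces of $\bar B$, so its
$H^1$ vanishes. Hence $v_1,\ldots,v_r$ is a regular sequence on $B^H$, with
quotient $\bar B^H$. So $B^H$ is $F$-rational, and Lemma~\ref{basic.lem},
{\bf 2}, applies.

{\bf 1$\Rightarrow$2}. We show by induction on $\abs G$ that some standard family
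of root subgroups generates a subgroup of index prime to $p$. We may assume that
$p\mid\abs G$. Then root subgroups exist, and $p\geq5$. The induction hypothesis
applies to every proper subgroup of the form $G(U)$.

\case{Step 1: components.}
Let $g$ have order $p$, and suppose that $G'=G([V,g])\ne G$. By induction, $g$
lies in a Sylow $p$-subgroup $E'=\prod Q'_j$ of $G'$ which comes from a standard
family $\{H'_j\}$. By (\ref{unip.par}), $C_{G'}(g)=E'$. In particular, all
factors $g'_j\in Q'_j$ of $g$ are nontrivial. We call the $H'_j$ the
{\em components} of $g$. They have the following properties.
\begin{enumerate}
\item[(i)] $C_G(g)$ permutes the components of $g$.
\item[(ii)] If $g=\prod g_i$, where $1\neq g_i\in Q_i$ and $\{H_i\}$ is standard,
then the $H_i$ are the components of $g$.
\item[(iii)] A root element which commutes with $g$ centralizes each $Q'_j$.
\end{enumerate}
For (i), note that $C_G(g)$ normalizes $E'$, and use Lemma~\ref{orth.lem},
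{\bf 1}. For (ii), note that $Q_i\subset C_{G'}(g)=E'$ by Lemma~\ref{orth.lem},
{\bf 2}. For (iii), suppose that a root element $\gamma$ permutes $p$ components
cyclically. Then it permutes $p$ summands of $V/V^{H'}$ cyclically, where
$H'=\prod H'_j$. So $\gamma-1$ has rank at least $4(p-1)$, whereas its rank is at
most $p-1$.

\case{Step 2: the normalizer of $Q_1$.}
Let $H_1$ be a root subgroup. It is normal in $N_G(Q_1)$. Since $\Gamma$ has
trivial center and no outer automorphism, $N_G(Q_1)=H_1\times K$, where
$K=C_G(H_1)$. The group $K$ acts on $V/V^{H_1}$ by scalars. So its $p$-elements
lie in $G'=G(V^{H_1})\neq G$.

By induction, $G'$ has a standard family $H_2,\ldots,H_n$ generating a subgroup
of index prime to $p$. A commutator $\gamma$ of an element of $H_1$ and an
element of $G'$ acts trivially on $V^{H_1}$ and on $V/V^{H_1}$. So
$\gamma\in G'$ and $(\gamma-1)^2=0$, and $\gamma=1$ by Lemma~\ref{orth.lem}.
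Hence $G'\subset K$. It follows that $H_1,\ldots,H_n$ are orthogonal, and that
$E=Q_1\cdots Q_n$ is a Sylow $p$-subgroup of $N_G(Q_1)$.

We show that this family is standard. Let $g=g_1\cdots g_n$ with
$1\neq g_i\in Q_i$. We claim that $[V,H_1]\subset[V,g]$. This is clear if
$G([V,g])=G$. Otherwise the factors $g'_j$ of Step~1 commute with $g_1$ by
(iii). So they lie in $Q_1\times G'$, and by Lemma~\ref{orth.lem} each lies in
$Q_1$ or in $G'$. As $g\notin G'$, one of them lies in $Q_1$. This proves the
claim.

Let $y\in V$ map to a generator of $V/V^{H_1}$, and write $(g_1-1)y=(g-1)v$. Then
$(g_1-1)^2v=(g_1-1)^2y$, and $(g_i-1)^2v=0$ for $i\geq2$. So $v$ generates
$V/V^{H_1}$, and maps into the radical of $V/V^{H_i}$ for $i\geq2$. Hence the
image of $V$ in $\bigoplus V/V^{H_i}$ contains the first summand. Since
$H_2,\ldots,H_n$ is standard, so is $H_1,\ldots,H_n$.

\case{Step 3: rows and columns.}
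Choose $H_1$ so that the $p$-part of $\abs{N_G(Q_1)}$ is as large as possible.
It remains to prove that $E$ is a Sylow $p$-subgroup of $G$. Suppose not, and
take $\sigma\in N_G(E)\setminus E$ with $\sigma^p\in E$. It permutes the $H_i$,
and by our choice it normalizes none of them. So $E$ is a free module over the
group ring of $\langle\sigma\rangle E/E$. Multiplying $\sigma$ by an element of
$E$, we may assume that $\sigma^p=1$.

Let $H_i$, $i\in\FF_p$, now denote one orbit of $\sigma$, and let $H$ be their
product. Let $g\in H$ be the product of the $\sigma$-conjugates of a root element
$g_0\in H_0$. It commutes with $\sigma$. The element $\sigma$ permutes the
summands of $V/V^H$ cyclically. From this we see that
\[
g_0\notin G([V,\sigma]),\qquad\sigma\notin G([V,g]),\qquad
(g-1)(\sigma-1)^{p-1}\neq0.
\]
So both $\sigma$ and $g$ have components, and those of $g$ are the $H_i$.

The space $(\sigma-1)^{p-1}V$ is the sum of the spaces $(\sigma_j-1)^{p-1}V$,
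where the $\sigma_j$ are the factors of $\sigma$. Each has dimension at most one.
If $g$ normalized every component of $\sigma$, it would fix all these spaces
pointwise. Hence $g$ has an orbit $H'_j=g^jH'_0g^{-j}$, $j\in\FF_p$, of $p$
components of $\sigma$. Let $H'$ be their product, and let $g'\in H'$ be the
product of the corresponding factors of $\sigma$. It commutes with $g$, and its
components are the $H'_j$.

By (i), $g'$ permutes the $H_i$. If it normalized all of them, then the factors
of $g$ would commute with $g'$. By (iii), $g$ would then normalize $H'_0$, which
is false. So we may renumber so that $H_i=g'^iH_0g'^{-i}$. The situation is now
symmetric in $(H,g)$ and $(H',g')$.

The diagonal subgroups $\Delta=C_H(g')$ and $\Delta'=C_{H'}(g)$ are isomorphic to
$\Gamma$, and contain $g$ and $g'$, respectively. By (i), they normalize each
other. Their intersection is normal in $\Delta$ and does not contain $g$, so it
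is trivial. Hence they commute. Let $\tau$ generate the normalizer of $H'_0$ in
$\Delta$, and let $\tau'$ generate that of $H_0$ in $\Delta'$. Both have order
$p-1$.

Let $\bar y$ span the $\tau$-fixed line in the summand of $V/V^H$ belonging to
$H_0$. The $g'^i\bar y$ form a basis of $(V/V^H)^\tau$. The element $\tau'$ acts
on $\bar y$ and on $(g'-1)^{p-1}\bar y$ by the same scalar. This scalar is $1$,
as $(g'-1)^{p-1}V\subset V^{H'}$. Therefore $\bar y$ and $(g'-1)^{p-1}\bar y$
form a basis of $(V/V^H)^{\langle\tau,\tau'\rangle}$. Define
$\bar y'\in V/V^{H'}$ symmetrically.

Lift $\bar y$ and $\bar y'$ to vectors $v$ and $v'$ fixed by $\tau$ and $\tau'$.
The image of $v$ in $V/V^{H'}$ is $\kappa\bar y'+\lambda(g-1)^{p-1}\bar y'$ for
some $\kappa,\lambda\in k$. Replace $v$ by $v-\lambda(g-1)^{p-1}v'$. It is still
fixed by $\tau$ and $\tau'$, and its images are now $\bar y$ and $\kappa\bar y'$.
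Here $\kappa\neq0$, since $g'$ moves $\bar y$.

Put $v_{ij}=g'^ig^jv$. These $p^2$ vectors are distinct. The vector $v$ is fixed
by $H_i$ for $i\neq0$, and by the factor of $\tau$ in $H_0$. So each $H_i$
permutes the row $\{v_{ij}\}_j$ as $\Gamma$ permutes $\FF_p$, and fixes the other
rows pointwise. Moreover $[V,H_i]$ lies in the span of that row. The same holds
for $H'_j$ and the column $\{v_{ij}\}_i$.

Thus $G_0=\langle H,H'\rangle$ permutes the $v_{ij}$, and acts trivially on $V$
modulo their span. This permutation action is doubly transitive. It contains a
$3$-cycle, namely the commutator of a row cycle and a column cycle. It also
contains a $(p-1)$-cycle, which is odd. So $G_0$ induces the full symmetric group
$S_{p^2}$.

Lift a transposition $(v_1\;v_2)$ to an element of $G_0$ of $2$-power order. The
lift is semisimple, and it acts trivially on every quotient of the filtration
$k(v_1-v_2)\subset\sum kv_{ij}\subset V$ except the line $k(v_1-v_2)$. So it is a
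pseudo-reflection. These lifts generate a group mapping onto $S_{p^2}$, which
contradicts (R).
\end{proof}

\section{Corollaries and examples}\label{ex.sec}

\para
In this section $G$ has no pseudo-reflection. For $p\geq5$, the least admissible
integer is
\[
a(p)=\max\Bigl\{4,\ p-\Bigl\lfloor\frac{1+\sqrt{4p-7}}2\Bigr\rfloor\Bigr\}.
\]
Its values for $p=5,7,11,13,17$ are $4,5,8,10,13$.

\begin{corollary}
\begin{enumerate}
\item[\bf 1] If $p\leq3$, then $A$ is $F$-rational if and only if
$p\nmid\abs G$, if and only if $A$ is strongly $F$-regular.
\item[\bf 2] Let $p\geq5$, and let $A$ be $F$-rational. Then a Sylow $p$-subgroup
of $G$ is elementary abelian. If its order is $p^n$, then $(p-1)^n$ divides
$\abs G$, and $d\geq n\,a(p)$.
\item[\bf 3] There is a group $G\subset\GL_d(k)$ without pseudo-reflections such
that $A$ is $F$-rational but not strongly $F$-regular if and only if $p\geq5$ and
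$d\geq a(p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main.thm} with the theorem of Broer and Yasuda. For the
existence in {\bf 3}, let $\Gamma$ act on the sum of $W_{a(p)}$ and a trivial
module.
\end{proof}

\begin{corollary}\label{perm.cor}
Let $G\subset S_d$ contain no transposition, and act by permuting variables.
Then $A$ is $F$-rational if and only if $G$ contains, with index prime to $p$, a
product of $n\geq0$ copies of $\Gamma$ acting on pairwise disjoint sets of $p$
variables.
\end{corollary}

\begin{proof}
A root element has one nontrivial Jordan block, so it is a $p$-cycle. Its root
subgroup $H$ moves the same $p$ variables, because $[V,H]=[V,Q]$. Orthogonal root
subgroups move disjoint sets of variables. For the converse, the absence of
transpositions gives $p\geq5$ if $n\geq1$, and we use
$W_p/W_p^\Gamma\cong W_{p-1}$.
\end{proof}

\begin{example}
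Let $p\geq5$. The group $\mathrm{PGL}_2(\FF_p)$, permuting the $p+1$ points of
the projective line, has an $F$-rational ring of invariants. The wreath product
$\Gamma\wr(\ZZ/p)$, permuting $p^2$ variables, does not.
\end{example}

\begin{example}
Let $p\geq5$ and $G=\Gamma\times\Gamma$. Let $V$ be obtained from
$W_p\oplus W_p$ by identifying the two socles. Then
$V/V^G\cong W_{p-1}\oplus W_{p-1}$, so $A$ is $F$-rational, although $V$ is
indecomposable. This is why Theorem~\ref{main.thm} describes $V/V^H$ rather than
$V$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AF} G. Almkvist and R. Fossum, Decomposition of exterior and symmetric
powers of indecomposable $\ZZ/p\ZZ$-modules in characteristic $p$ and relations
to invariants, {\em Lecture Notes in Math.} {\bf 641}, Springer (1978), 1--111.

\bibitem{Broer} A. Broer, The direct summand property in modular invariant
theory, {\em Transform. Groups} {\bf 10} (2005), 5--27.

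\bibitem{Chen} Y. Chen, The Kemper--Malle conjecture and isolated linear quotient
singularities, arXiv:2610.29849.

\bibitem{ES} G. Ellingsrud and T. Skjelbred, Profondeur d'anneaux d'invariants en
caract\'eristique $p$, {\em Compositio Math.} {\bf 41} (1980), 233--244.

\bibitem{Glassbrenner} D. Glassbrenner, The Cohen--Macaulay property and
$F$-rationality in certain rings of invariants, {\em J. Algebra} {\bf 176}
(1995), 824--860.

\bibitem{Hashimoto} M. Hashimoto, $F$-rationality of the ring of modular
invariants, {\em J. Algebra} {\bf 484} (2017), 207--223. Numbering follows the
2015 preprint, arXiv:1509.04374.

\bibitem{Talk} M. Hashimoto, $F$-rationality of rings of invariants, lecture
slides, November 21, 2014.

\bibitem{HH} M. Hochster and C. Huneke, $F$-regularity, test elements, and smooth
base change, {\em Trans. Amer. Math. Soc.} {\bf 346} (1994), 1--62.

\bibitem{Kemper} G. Kemper, The depth of invariant rings and cohomology, with an
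appendix by K. Magaard, {\em J. Algebra} {\bf 245} (2001), 463--531.

\bibitem{Loci} G. Kemper, Loci in quotients by finite groups, pointwise
stabilizers and the Buchsbaum property, {\em J. Reine Angew. Math.} {\bf 547}
(2002), 69--96.

\bibitem{Maithani} A. Maithani, Homological properties of invariant rings of
permutation groups, arXiv:2511.07718.

\bibitem{Sannai} A. Sannai, On dual $F$-signature, {\em Int. Math. Res. Not.}
(2015), 197--211.

\bibitem{Singh} A. K. Singh, Failure of $F$-purity and $F$-regularity in certain
rings of invariants, {\em Illinois J. Math.} {\bf 42} (1998), 441--448.

\bibitem{ST} I. Smirnov and K. Tucker, The theory of $F$-rational signature,
arXiv:1911.02642.

\bibitem{ST2} I. Smirnov and K. Tucker, The asymptotic surjective number and
$F$-surjective signature, arXiv:2610.22104.

\bibitem{Velez} J. D. V\'elez, Openness of the $F$-rational locus and smooth base
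change, {\em J. Algebra} {\bf 172} (1995), 425--453.

\bibitem{Yasuda} T. Yasuda, Pure subrings of regular local rings, endomorphism
rings and Frobenius morphisms, {\em J. Algebra} {\bf 370} (2012), 15--31.

\end{thebibliography}

\end{document}
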